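\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sm}{\setminus}
\newcommand{\lr}{\longrightarrow}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
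\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Hecke Curves and Intermediate Jacobians of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{s:intro}
The ground field is $\bbC$, and morphisms are algebraic. Curves are smooth
and connected, and they are projective unless called affine. Cohomology is
taken in the classical topology and carries Deligne's mixed Hodge structure.
A rational class is \emph{integral} if it comes from cohomology with
coefficients in $\bbZ$. Torsion has no effect on intermediate Jacobians, so
the lattice of a Hodge structure will be its group of integral classes.
Betti numbers are written $b_i$.

Let $\cs\cu^s_X(n,L)$ be the moduli space of stable bundles of rank $n$ and
determinant $L$ on a curve $X$ of genus $g$. We need only the facts that come
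with its construction \cite{Se}. It is a smooth irreducible variety of
dimension $(n^2-1)(g-1)$. Poincar\'e bundles exist on it \'etale locally, and
are unique up to line bundles from the base. Its tangent space at $E$ is
$H^1(X,\sEnd_0E)$, where $\sEnd_0$ stands for traceless endomorphisms.
We give a short proof of the following theorem of Arapura and Sastry
\cite[Theorem 1.1]{AS1}.

\begin{thm}\label{thm:main}
Let $\cs=\cs\cu^s_X(n,L)$, where $g\ge3$ and $n\ge2$. If $(n,g)=(2,3)$,
suppose that $d=\deg L$ is odd. Then the Hodge structure $H^3(\cs)$ is pure
of type $\{(1,2),(2,1)\}$. It has a natural polarization for which
$$
J^2(\cs)=\frac{H^3(\cs,\bbC)}{F^2+H^3(\cs,\bbZ)}
$$
is a principally polarized abelian variety, isomorphic as such to $J(X)$.
\end{thm}

As in \cite{AS1}, ``natural'' means that every isomorphism
$\phi\colon\cs\to\cs'$ between two such moduli spaces preserves the
polarizations. We show that $\phi$ acts on third cohomology through an
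isomorphism of the underlying curves. The usual corollary therefore comes
without an appeal to the classical Torelli theorem.

\begin{cor}\label{cor:main}
If $\cs\cu^s_X(n,L)$ and $\cs\cu^s_{X'}(n',L')$ are isomorphic and both are
as in Theorem~\ref{thm:main}, then $X\simeq X'$ and $n=n'$.
\end{cor}

For coprime $n$ and $d$ these results go back to Mumford and Newstead
\cite{MN}, Tyurin \cite{Ty}, and Narasimhan and Ramanan \cite{NR1}. Balaji
\cite{Ba} treated a desingularization in rank two. Arapura and Sastry compute
$H^3$ by a Hecke correspondence with a coprime moduli space. They polarize it
using the ample generator of the Picard group and a Lefschetz theorem for
open varieties. They then identify the polarization by deforming $X$ to a
curve whose Jacobian has Picard number one. Their published version
\cite{AS2} states the theorem in a smaller range. Mu\~noz \cite{Mu} proved it
in the whole range above, and in most cases of genus two, using flips of
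moduli spaces of pairs and induction on the rank.

The proof below keeps $X$ fixed and never compactifies $\cs$. It uses neither
the coprime case nor the cohomology of the moduli stack, and it needs no
flips, no Picard group and no Lefschetz theorem. It rests on two
observations. First, up to codimension two, a bundle with $n-1$ sections is
an extension of one of two explicit kinds, and a single Gysin sequence then
gives $b_3(\cs)\le2g$. Second, a rational curve of anticanonical degree $2n$
through a general point of $\cs$ singles out a point of $X$. Letting this
point move determines the lattice in $H^3(\cs)$ and proves naturality at the
same time. The general tools we use are Grothendieck--Riemann--Roch, Tsen's
theorem and the functoriality of mixed Hodge structures.

Both observations have a history. Writing a bundle as an extension of its
determinant by a trivial bundle is a device found in Atiyah \cite{At}. For
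$n=2$ our two kinds of extension describe the first blow-up in the
constructions of Bertram \cite{Be} and Thaddeus \cite{Th}. The map $\psi$
below is that of \cite{MN,NR1}. Hecke curves and $(1,1)$-stability are due to
Narasimhan and Ramanan \cite{NR2}. The closest earlier work is Sun's theorem
\cite{Su} that the rational curves of degree $2n$ through a general point are
Hecke curves. Our Lemma~\ref{lem:jump} is the essential step of that theorem,
with a proof that avoids relative Harder--Narasimhan filtrations. Rational
curves were used to recover $X$ in \cite{Ty,HR,Su}, and Iyer \cite{Iy} studied
Abel--Jacobi maps by means of Hecke curves. What is added here is the use of
these curves to obtain the lattice and the naturality of the polarization,
which leaves only a bound on Betti numbers to be proved.

\section{The Main Ideas}\label{s:main-idea}
From now on $X$, $n$, $L$ and $\cs$ are as in Theorem~\ref{thm:main}.
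Tensoring with a fixed line bundle changes neither $\cs$ nor the class of $d$
modulo $n$, so we assume that $d\ge2ng$. A \emph{family} over a smooth
variety $T$ is a vector bundle $\ce$ on $X\times T$ whose members $\ce_t$ have
rank $n$ and determinant isomorphic to $L$. The projection $X\times T\to T$ is
always called $p$.

For a coherent sheaf $F$ on $X$, put
$$
\nu(F)=\frac dn\rank F-\deg F .
$$
This is additive in exact sequences. A bundle $E$ of rank $n$ and degree $d$
is stable when $\nu(F)>0$ for all subsheaves $F\subset E$ with
$0<\rank F<n$. Let $\cs^\circ\subset\cs$ be the set of $E$ for which
$\nu(F)>1$ for all such $F$. These are the $(1,1)$-stable bundles of
\cite{NR2}.

\subsection{The map $\psi$.}\label{ss:psi}
The endomorphism bundles of the local Poincar\'e bundles glue to a vector
bundle $\ca$ on $X\times\cs$. Define
$$
\psi\colon H^1(X,\bbQ)(-1)\lr H^3(\cs,\bbQ),\qquad
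\psi(a)=\frac1{2n}\,p_*\bigl(a\cup c_2(\ca)\bigr).
$$
This is a morphism of mixed Hodge structures, since $c_2(\ca)$ is an
algebraic class, and since cup products and K\"unneth decompositions respect
mixed Hodge structures \cite{De}.

Let $\ce$ be a family of stable bundles with classifying map
$h\colon T\to\cs$. Then $\ca$ pulls back to $\sEnd\,\ce$, and
\begin{equation}\label{eqn:c2}
c_2(\sEnd\,\ce)=2n\,c_2(\ce)-(n-1)c_1(\ce)^2=c_1(\ce)^2-2n\ch_2(\ce).
\end{equation}
By the seesaw principle $\det\ce=L\boxtimes M$ for a line bundle $M$ on $T$.
Hence $p_*(a\cup c_1(\ce)^2)=0$, and
\begin{equation}\label{eqn:pullback}
h^*\psi(a)=p_*\bigl(a\cup c_2(\ce)\bigr)=-p_*\bigl(a\cup\ch_2(\ce)\bigr).
\end{equation}

The theorem follows from two propositions. The first is proved in
\S\ref{s:pairs}.

\begin{prop}\label{prop:betti}
\leavevmode
\begin{enumerate}
\item[(a)] $\cs^\circ$ is open and dense in $\cs$.
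\item[(b)] $b_1(\cs)=0$ and $b_3(\cs)\le2g$.
\item[(c)] $\psi$ takes integral classes to integral classes.
\end{enumerate}
\end{prop}

Let $B$ be an affine curve. Call a morphism $h\colon B\times\bbP^1\to\cs$ a
\emph{test map} if $h(B\times\{0\})\subset\cs^\circ$ and the pullback
$h^*T_\cs$ of the tangent bundle has degree $2n$ on each $\{b\}\times\bbP^1$.
Pulling back by $h$ and integrating over $\bbP^1$ gives a map
$$
\tau_h\colon H^3(\cs,\bbQ)\lr H^1(B,\bbQ),
$$
which preserves integral classes. The second proposition is proved in
\S\ref{s:hecke}.

\begin{prop}\label{prop:hecke}
\leavevmode
\begin{enumerate}
\item[(a)] For every test map $h$ there is a morphism $j\colon B\to X$ such
that $\tau_h\circ\psi=j^*$.
\item[(b)] For every $E\in\cs^\circ$ there is a test map $h$, with $B$ open
in $X$ and $h(B\times\{0\})=\{E\}$, such that $\tau_h\psi(a)=a|_B$ for all
$a\in H^1(X,\bbQ)$.
\end{enumerate}
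\end{prop}

\subsection{Proof of the theorem and its corollary.}\label{ss:proof}
\begin{step}[The Hodge structure]
Take $h$ as in Proposition~\ref{prop:hecke}(b). The map
$H_1(B,\bbZ)\to H_1(X,\bbZ)$ is onto. So a class $a\in H^1(X,\bbQ)$ is zero,
or integral, as soon as $a|_B=\tau_h\psi(a)$ is. Thus $\psi$ is injective,
and $a$ is integral whenever $\psi(a)$ is. By Proposition~\ref{prop:betti},
$\psi$ is bijective and identifies the two lattices. A bijective morphism of
mixed Hodge structures is an isomorphism. Therefore $H^3(\cs)$ is pure of
type $\{(1,2),(2,1)\}$, and $\psi$ induces an isomorphism
$J(X)\simeq J^2(\cs)$. We polarize $H^3(\cs)$ by
\begin{equation}\label{eqn:polarization}
\langle\psi(a_1),\psi(a_2)\rangle=\int_Xa_1\cup a_2 .
\end{equation}
Then $J(X)\simeq J^2(\cs)$ is an isomorphism of principally polarized abelian
varieties.
\end{step}

\begin{step}[Naturality]
Let $\phi\colon\cs\to\cs'$ be an isomorphism onto a second moduli space as in
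the theorem, whose data we mark with primes. By Step~1,
$$
u=\psi^{-1}\circ\phi^*\circ\psi'\colon H^1(X',\bbQ)\lr H^1(X,\bbQ)
$$
is bijective. So $g=g'$, and then $n=n'$ because $\dim\cs=\dim\cs'$. By
Proposition~\ref{prop:betti}(a) we can choose $E\in\cs^\circ$ with
$\phi(E)\in(\cs')^\circ$. Let $h$ be the test map attached to $E$ by
Proposition~\ref{prop:hecke}(b). Since $\phi^*T_{\cs'}\simeq T_\cs$, the
composite $\phi\circ h$ is a test map for $\cs'$.
Proposition~\ref{prop:hecke}(a) provides a morphism $B\to X'$, which extends
to $j\colon X\to X'$, such that
$$
(j^*a')|_B=\tau_{\phi\circ h}\,\psi'(a')=\tau_h\,\psi(ua')=(ua')|_B
\qquad\bigl(a'\in H^1(X',\bbQ)\bigr).
$$
Hence $u=j^*$. In particular $j$ is not constant. As $g=g'\ge3$, the
Riemann--Hurwitz formula shows that $j$ is an isomorphism. So $u$ preserves
the intersection forms, which says that $\phi^*$ preserves the polarizations
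\eqref{eqn:polarization}. This proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}.\qed
\end{step}

\section{The variety of pairs $P$}\label{s:pairs}
This section proves Proposition~\ref{prop:betti}.

\subsection{Codimension estimates.}\label{ss:codim}
The first estimate is a standard tangent space count; compare
\cite{NR2} and \cite[\S4]{AS2}.

\begin{lem}\label{lem:codim}
Let $\ce$ be a family over $T$ whose Kodaira--Spencer map, with values in
$H^1(\sEnd_0\ce_t)$, is onto at every $t\in T$. Let $W_k$ be the set of $t$
such that $\ce_t$ has a subsheaf $F$ with $0<\rank F<n$ and $\nu(F)\le k$.
Then $W_k$ is closed, $\codim W_0\ge3$ and $\codim W_1\ge1$.
\end{lem}

\begin{proof}
The degrees of subsheaves of the $\ce_t$ are bounded above, so only finitely
many ranks and degrees occur. The corresponding relative Quot schemes are
proper over $T$, so $W_k$ is closed. Saturating $F$ does not increase $\nu$,
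so it suffices to consider subbundles.

Let $Y$ be a reduced irreducible component of the scheme of pairs $(t,F)$,
where $F\subset E=\ce_t$ is a subbundle of given degree and given rank $r$.
The image of a tangent vector to $Y$ at $(t,F)$ is a first order deformation
of $E$ to which $F$ extends. It therefore lies in the kernel of
$$
T_tT\lr H^1(\sEnd_0E)\lr H^1(\sHom(F,E/F)).
$$
Both arrows are onto, the second because it comes from a surjection of
sheaves on a curve. By generic smoothness and Riemann--Roch, the image of $Y$
in $T$ has codimension at least
$$
-\chi(\sHom(F,E/F))=r(n-r)(g-1)-n\,\nu(F).
$$
If $(n,g)\ne(2,3)$, then $r(n-r)(g-1)\ge(n-1)(g-1)\ge n+1$. So the bound is
at least $3$ when $\nu(F)\le0$, and at least $1$ when $\nu(F)\le1$. If
$(n,g)=(2,3)$, the bound is $2-2\nu(F)$. Here $2\nu(F)=d-2\deg F$ is odd, and
the same conclusions hold.
\end{proof}

Applied to the local Poincar\'e bundles, the lemma gives
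Proposition~\ref{prop:betti}(a). We also apply it to extensions.

\begin{lem}\label{lem:ext}
Let $x\in X$ and $i\in\{0,1\}$. Put $F=\co(ix)\oplus\co^{n-2}$ and
$N=L(-ix)$. The extensions $0\to F\to E\to N\to0$ with $E$ not stable form a
closed subset of codimension at least $3$ in $V=\Ext^1(N,F)$.
\end{lem}

\begin{proof}
Since $N$ is a line bundle, restriction to $F$ gives an exact sequence
$$
0\lr\sHom(N,F)\lr\sEnd_0E\lr\sHom(F,E)\lr0 .
$$
The induced map $V\to H^1(\sEnd_0E)$ is the Kodaira--Spencer map of the
tautological family over $V$. It is onto on the open set $V'\subset V$ where
$H^1(E(-x))=0$, because there $H^1(\sHom(F,E))=0$. So Lemma~\ref{lem:codim}
applies to $V'$, and it remains to bound $V\sm V'$.

Let $K$ be the canonical bundle of $X$. For an extension outside $V'$, Serre
duality gives a nonzero map $E\to K(x)$. Its restriction
$\theta\colon F\to K(x)$ is nonzero, since $\deg N>2g-1$. As $\theta$ extends
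to $E$, the extension class lies in the kernel of
$$
\theta_*\colon V\lr\Ext^1(N,K(x)).
$$
This map is onto because $\theta$ has torsion cokernel, and its target has
dimension $d-i-g$. Up to scalars, $\theta$ varies in a projective space of
dimension $(n-1)g-1$. Hence $\codim(V\sm V')\ge d-ng\ge3$.
\end{proof}

\subsection{The strata $P_0$ and $P_1$.}\label{ss:strata}
Since $d\ge2ng$, every $E\in\cs$ is globally generated and has $H^1(E)=0$.
Let $P$ be the moduli space of pairs $(E,s)$, where $E\in\cs$ and
$s\colon\co^{n-1}\to E$ is nonzero. Over an \'etale chart of $\cs$ with
Poincar\'e bundle $\cw$, it is the bundle of lines in $(p_*\cw)^{n-1}$, with
universal pair $\co^{n-1}\to\cw\otimes\co(1)$. Pairs have no nontrivial
automorphisms, so these local objects glue. We obtain an \'etale locally
trivial bundle of projective spaces
$$
\pi\colon P\lr\cs,
$$
and $\pi$ is the classifying map of a family over $P$.

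Let $P_i\subset P$ be the set of pairs for which $\wedge^{n-1}s$ is nonzero
and has a divisor of zeros of degree $i$. Equivalently, $s$ is injective and
its image has colength $i$ in its saturation. The sets $P_0$ and
$U=P_0\cup P_1$ are open.

For $i=0,1$, let $Y_i$ be the variety of vector bundles $F$ containing
$\co^{n-1}$ with colength $i$. Thus $Y_0$ is a point and
$Y_1=X\times\bbP^{n-2}$, where $(x,[v])$ corresponds to
$$
F=\co^{n-1}+\co(x)v\simeq\co(x)\oplus\co^{n-2}.
$$
Put $N=L\otimes(\det F)^{-1}$. As $\Hom(N,F)=0$, the spaces $\Ext^1(N,F)$
form a vector bundle on $Y_i$. Let $Q_i\to Y_i$ be its bundle of lines, and
$Q_i^s\subset Q_i$ the open set of stable extensions. By Lemma~\ref{lem:ext},
\begin{equation}\label{eqn:Q}
\codim(Q_i\sm Q_i^s)\ge3 .
\end{equation}

\begin{lem}\label{lem:strata}
$P_1$ is a smooth divisor in $U$, and $\codim(P\sm U)\ge2$. Moreover
$P_i\simeq Q_i^s$ for $i=0,1$.
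\end{lem}

\begin{proof}
The inclusions $\co^{n-1}\subset F\subset E$ in the tautological extension
define a morphism $Q_i^s\to P$. It is a bijection onto $P_i$. Indeed, a pair
in $P_i$ determines $F$ as the saturation of the image of $s$. It also
determines, up to a scalar, the isomorphism $E/F\simeq N$ and hence the
extension class, which is nonzero because $E$ is stable. In particular $P_0$
and $P_1$ are not empty.

Let $Z\subset Y_1\times P$ be the subscheme of points $(x,[v],E,s)$ defined by
$s(x)v=0$. By global generation, the linear map $s\mapsto s(x)v\in E_x$ is
onto. So $Z$ is a bundle of projective spaces over $Y_1\times\cs$. It is
therefore smooth and irreducible, of dimension $\dim P+(n-1)-n=\dim P-1$. The
projection $Z\to P$ is proper, with image $P\sm P_0$.

For a pair in $P_1$, the map $s$ drops rank at just one point of $X$. In
suitable local frames it is $\operatorname{diag}(z,1,\dots,1)$ with a row of
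zeros added, where $z$ is a local parameter at that point. So the fibre of
$Z\to P$ over this pair is one reduced point. Over $U$, therefore, $Z\to P$
is a closed immersion with image $P_1$. Also $P\sm U$ is the image of a
proper closed subset of $Z$. This gives the first two assertions. Finally,
$Q_i^s\to P_i$ is a bijective morphism of smooth complex varieties, and so an
isomorphism.
\end{proof}

\subsection{The cohomology of $P$.}\label{ss:cohomology}
Suppose that $W$ is closed of codimension at least $c$ in a smooth variety
$Y$. Then $H^k_W(Y)$ is the Borel--Moore homology of $W$ in degree
$2\dim Y-k$, which vanishes for $k<2c$. So $H^k(Y)\to H^k(Y\sm W)$ is
bijective for $k<2c-1$ and injective for $k=2c-1$.

Now $Q_0$ is a projective space, and $Q_1$ is a projective bundle over
$X\times\bbP^{n-2}$. By \eqref{eqn:Q} and Lemma~\ref{lem:strata},
$$
b_1(P_0)=b_3(P_0)=0,\qquad b_1(P_1)=2g .
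$$
The Gysin sequence $H^1(P_1)\to H^3(U)\to H^3(P_0)$ gives $b_3(U)\le2g$. The
map $\pi^*$ is injective on rational cohomology, by Leray--Hirsch applied to
the powers of the relative canonical class. Therefore
$$
b_1(\cs)\le b_1(P)\le b_1(P_0)=0,\qquad
b_3(\cs)\le b_3(P)\le b_3(U)\le2g .
$$
This is Proposition~\ref{prop:betti}(b).

The group $H^1(\cs,\bbZ)$ is torsion free, so it vanishes. We have
$R^2\pi_*\bbZ=\bbZ$ and $R^1\pi_*\bbZ=R^3\pi_*\bbZ=0$. The Leray spectral
sequence now shows that $\pi^*\colon H^3(\cs,\bbZ)\to H^3(P,\bbZ)$ is onto.
If $a$ is integral, then so is $\pi^*\psi(a)$, by \eqref{eqn:pullback} applied
to the family over $P$. As $\pi^*$ is rationally injective, $\psi(a)$ is
integral. This is Proposition~\ref{prop:betti}(c).\qed

\section{Hecke curves}\label{s:hecke}
This section proves Proposition~\ref{prop:hecke}. Throughout, $q$ is the
projection that forgets a factor $\bbP^1$, and $\ce(k)$ is the twist of $\ce$
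by $\co_{\bbP^1}(k)$.

\subsection{The jumping point of a rational curve.}\label{ss:jump}
Let $\ce$ be a family of stable bundles over $\bbP^1$, with classifying map
$f\colon\bbP^1\to\cs$. Write $\det\ce=L\boxtimes\co(e)$. We have
$p_*\sEnd_0\ce=0$ and $R^1p_*\sEnd_0\ce=f^*T_\cs$. So
Grothendieck--Riemann--Roch for $p$, together with \eqref{eqn:c2}, gives
$$
\deg f^*T_\cs=c_2(\sEnd\,\ce)=2de-2n\ch_2(\ce).
$$
By the same theorem for $q$, the virtual sheaf $q_*\ce-R^1q_*\ce$ on $X$ has
rank $n+e$ and degree $d+\ch_2(\ce)$. The value of $\nu$ on it is thus
$de/n-\ch_2(\ce)$. All the twists $\ce(k)$ have the same classifying map, so
\begin{equation}\label{eqn:degree}
\frac1{2n}\deg f^*T_\cs=\nu\bigl(q_*\ce(k)\bigr)-\nu\bigl(R^1q_*\ce(k)\bigr)
\qquad(k\in\bbZ).
\end{equation}

\begin{lem}[cf.\ Sun \cite{Su}]\label{lem:jump}
Suppose that $f(0)\in\cs^\circ$ and $\deg f^*T_\cs=2n$. Then $n$ divides $e$.
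If $\ce$ is twisted so that $e=0$, then it is trivial on
$\{x\}\times\bbP^1$ for general $x$, and $R^1q_*\ce(-1)$ is a torsion sheaf
of length one.
\end{lem}

\begin{proof}
Let $\bigoplus\co(a_i)$ be the restriction of $\ce$ to a general
$\{x\}\times\bbP^1$, and twist so that $\max a_i=0$. Then $q_*\ce(-1)$ is
torsion free of rank zero, so it vanishes. The rank of $F=q_*\ce$ is the
number of $a_i$ equal to $0$, which is positive. Put $E=\ce_0$ and
$R_k=R^1q_*\ce(k)$. Restriction to $X\times\{0\}$ gives exact sequences
$$
0\to q_*\ce(k-1)\to q_*\ce(k)\to E\to R_{k-1}\to R_k\to0 .
$$
For $k=0$ this embeds $F$ in $E$. Every quotient of the stable bundle $E$ has
$\nu\le0$, so $\nu(R_{k-1})\le\nu(R_k)$ for all $k$. Since $R_k=0$ for large
$k$, we get $\nu(R_0)\le0$. Now \eqref{eqn:degree} with $k=0$ gives
$$
\nu(F)=1+\nu(R_0)\le1 .
$$
As $E\in\cs^\circ$, this forces $\rank F=n$. So all the $a_i$ vanish, $e=0$,
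and $R_{-1}$ is torsion. Its length is $-\nu(R_{-1})$, which equals $1$ by
\eqref{eqn:degree} with $k=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hecke}(a)]
The obstruction to inducing $h$ by a family lies in the cohomological Brauer
group of $B\times\bbP^1$. The Brauer group of a smooth variety embeds in that
of its function field \cite{Gr}. So this group embeds in
$\Br(\bbP^1_{\bbC(B)})=\Br(\bbC(B))$, which is zero by Tsen's theorem. Thus
$h$ is the classifying map of a family $\ce$ over $B\times\bbP^1$.

Lemma~\ref{lem:jump} applies over each $b\in B$. The integer $e$ does not
depend on $b$, and we twist so that it is zero. Then $q_*\ce(-1)$ is torsion
free of rank zero on $X\times B$, so it vanishes. The sheaf
$\ct=R^1q_*\ce(-1)$ is a top direct image, so its formation commutes with
base change. Hence its restriction to each $X\times\{b\}$ has length one. Its
reduced support $\Gamma$ is proper and bijective over the smooth curve $B$,
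and is therefore the graph of a morphism $j\colon B\to X$. Since $p_*\ct$ has
rank one, $c_1(\ct)=[\Gamma]$.

On $\bbP^1$ we have $\ch(\co(-1))\operatorname{td}(\bbP^1)=1$. So
Grothendieck--Riemann--Roch for $q$ reads $-\ch(\ct)=q_*\ch(\ce)$. In
particular $q_*\ch_2(\ce)=-[\Gamma]$. By \eqref{eqn:pullback},
\[
\tau_h\psi(a)=-p_*\bigl(a\cup q_*\ch_2(\ce)\bigr)
=p_*\bigl(a\cup[\Gamma]\bigr)=j^*a .\qedhere
\]
\end{proof}

\subsection{Moving the jumping point.}\label{ss:moving}
It remains to carry out the construction of Hecke curves \cite{NR2} at a
variable point of $X$.

\begin{proof}[Proof of Proposition~\ref{prop:hecke}(b)]
Choose a nonempty affine open set $B\subset X$ and trivializations of $E$ and
$K$ over it. Let $\Delta\subset X\times B$ be the graph of the inclusion, and
$E_B$ the pullback of $E$ to $X\times B$. Let $\cv\supset E_B$ be the vector
bundle which equals $E_B$ away from $\Delta$ and equals
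$\co(\Delta)\oplus\co^{n-1}$ on $B\times B$. The line bundle
$\co(\Delta)|_\Delta\simeq K^{-1}|_B$ is trivial. So the first two summands
give a surjection $(\lambda_0,\lambda_1)\colon\cv\to\co_\Delta^2$ with
$\ker\lambda_0=E_B$. Take coordinates $[t_0:t_1]$ on $\bbP^1$ with $0=[1:0]$,
and define a vector bundle $\ce$ on $X\times B\times\bbP^1$ by
\begin{equation}\label{eqn:hecke}
0\lr\ce\lr q^*\cv\xrightarrow{\ t_0\lambda_0+t_1\lambda_1\ }
\co_{\Delta\times\bbP^1}(1)\lr0 .
\end{equation}
The last term is flat over $B\times\bbP^1$, so the sequence stays exact after
base change. Each $\ce_{b,t}$ is thus a subsheaf of $\cv_b$ with quotient of
length one supported at $b$, and $\ce_{b,0}=E$. In particular
$\det\ce_{b,t}\simeq L$.

Let $F\subset\ce_{b,t}$ be a subsheaf with $0<\rank F<n$. The intersection
$F\cap E$, formed in $\cv_b$, has colength at most one in $F$. Since
$E\in\cs^\circ$,
$$
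\nu(F)\ge\nu(F\cap E)-1>0 .
$$
So $\ce$ is a family of stable bundles. Its classifying map
$h\colon B\times\bbP^1\to\cs$ sends $B\times\{0\}$ to $E$.

Twist \eqref{eqn:hecke} by $\co(-1)$ and push forward by $q$. Both direct
images of the middle term vanish, so $q_*\ce(-1)=0$ and
$R^1q_*\ce(-1)\simeq\co_\Delta$. The same computation for fixed $b$, combined
with \eqref{eqn:degree}, shows that $h^*T_\cs$ has degree $2n$ on
$\{b\}\times\bbP^1$. Hence $h$ is a test map. In the notation of the proof of
(a) we have $e=0$ and $\Gamma=\Delta$, so $j$ is the inclusion of $B$ in $X$.
\end{proof}

\begin{rem}
The exception in Theorem~\ref{thm:main} enters only through
Lemma~\ref{lem:codim}. For $(n,g)=(2,3)$ and $d$ even, each of the two bounds
in that lemma falls short by one. In that case there are indeed rational
curves of degree $4$ through a general point which are not Hecke curves
\cite{Li}.
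\end{rem}

\end{document}
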